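\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\title[Failure of the Steady Inviscid Limit with Suction of Prandtl Size]{Failure of the Steady Inviscid Limit past an Obstacle\\ with Suction of Prandtl Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
A lower bound is proved for the wall suction that makes a steady symmetric Navier--Stokes flow past a smooth plane obstacle close to d'Alembert's potential flow. If the viscosity is $\epsilon$ and the suction flux is $K\sqrt\epsilon$, then the $L^2$ distance to the potential flow, the skin friction and the viscosity cannot all be smaller than $e^{-C(1+K^2)}$. Thus suction of the classical order $\sqrt\epsilon$ never yields the potential flow, however large the constant, and an algebraic rate of convergence requires a flux of order at least $\sqrt{\epsilon\log(1/\epsilon)}$. The solutions are assumed to be bounded, and to be unseparated near one point of the wall and one point of the wake. No boundary-layer expansion is assumed, and any pattern of eddies is allowed between the two points. The proof has two main ingredients: (1) a Gaussian lower bound for the head lost by the fluid that escapes the suction; (2) a sign property of the vorticity on suitable superlevel sets of the head, which shows that eddies cannot make up this loss.
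\end{abstract}

\maketitle

\section{Introduction}
This paper asks how much suction is needed for the vanishing viscosity limit of steady flow past an obstacle. Let $\mathcal O\subset\mathbb R^2$ be the interior of a smooth Jordan curve that is symmetric about the $x$-axis, and let $\Omega=\mathbb R^2\setminus\overline{\mathcal O}$. We consider
\begin{equation}\label{nse}
\begin{cases}
U\cdot\nabla U+\nabla p=\epsilon\Delta U,\quad \dv U=0 &\text{in }\Omega,\\
U=\alpha n &\text{on }\partial\Omega,\\
U\to(1,0) &\text{as }|(x,y)|\to\infty.
\end{cases}
\end{equation}
The unknowns are the velocity $U=(u,v)$ and the pressure $p$. The unit normal $n$ points into the obstacle, and $\alpha\geq0$ is the suction speed, which may depend on the viscosity $\epsilon>0$. All solutions will be smooth and \emph{symmetric}: $u$, $p$, $\alpha$ are even in $y$ and $v$ is odd. We write $\omega=\partial_yu-\partial_xv$ for the clockwise vorticity and $\Omega^+=\Omega\cap\{y>0\}$.

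When $\epsilon$ and $\alpha$ tend to zero, the natural candidate for the limit is d'Alembert's flow
\begin{equation}\label{pot}
U^0=(u^0,v^0)=(\partial_y\psi^0,-\partial_x\psi^0),\qquad
\Delta\psi^0=0\ \text{in }\Omega^+,\qquad \psi^0=0\ \text{on }\partial\Omega^+,
\end{equation}
with $U^0\to(1,0)$ at infinity. It slips along the wall with a speed $u_e$ that drops to zero at the rear point $R$ of the obstacle. The resulting rise of pressure tends to separate the boundary layer. Suction has been the standard remedy since Prandtl's first paper on the subject \cite{Prandtl-1904}.

For example, over a flat wall with constant $u_e$ and $\alpha>0$, the equations have the exact solution
\[
U=\bigl(u_e(1-e^{-\alpha y/\epsilon}),-\alpha\bigr).
\]
Its thickness $\epsilon/\alpha$ matches the Prandtl thickness $\sqrt\epsilon$ when $\alpha$ is of order $\sqrt\epsilon$. An approximate calculation of Prandtl \cite{Prandtl-1935} gives a fixed multiple of $\sqrt{\epsilon|u_e'|}$ as the suction speed that prevents separation; see also \cite{SG-2017}. This suggests that $\alpha=K\sqrt\epsilon$ with a large constant $K$ should produce the flow \eqref{pot}.

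Rigorous work on suction has concentrated on sufficient conditions. For unsteady flows with suction independent of $\epsilon$, see Temam and Wang \cite{TW-2002}. Mazzucato, Wang, Wang, Wang and Wei \cite{MWWWW-2026} justified a steady boundary-layer expansion in the whole half-plane when such a suction dominates the tangential velocity. Their paper is the starting point of the present one. At the scale $\sqrt\epsilon$, Li and Wang \cite{LW-2026} showed that the suction profile is asymptotically stable for the steady Prandtl equations. For steady Prandtl expansions over impermeable walls, see \cite{GN-2017,GM-2019,GI-2023,GZ-2023} and the references in \cite{MWWWW-2026}.

In the opposite direction, separation under an adverse pressure gradient has been proved for the steady Prandtl equations by Dalibard and Masmoudi \cite{DM-2019} and by Shen, Wang and Zhang \cite{SWZ-2021}; see also \cite{OS-1999,DGIM-2026}. Such results do not decide the inviscid limit. The Prandtl equations may break down while the Navier--Stokes flow still converges, for instance through thin regions of reversed flow. For the Navier--Stokes equations themselves, Gui, Xie and Xu \cite{GXX-2026} showed that smooth limits in bounded domains have constant vorticity, which does not exclude potential flow. Formal and numerical descriptions of steady separated flows can be found in \cite{Chernyshenko-1998,Fornberg-1985}. To our knowledge, no lower bound for the necessary suction has been proved for \eqref{nse}.

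To state such a bound, fix a point $A$ of the upper wall near which the wall is a graph $y=b(x)$ with the fluid above it. Fix also a point $B$ of the $x$-axis behind the obstacle. Let $\mathcal N$ be the part of $\Omega^+$ inside a fixed open disc, centered on the axis, that contains $\overline{\mathcal O}$ and $B$. For a constant $M\geq1$, we assume the bounds
\begin{equation}\label{H1}
|U|+|p|\leq M\ \text{ in }\mathcal N,\qquad \|\alpha\|_{C^4(\partial\Omega)}\leq M.
\end{equation}
We also assume that the flow is unseparated near $A$ and $B$, in the sense that
\begin{equation}\label{H2}
\begin{aligned}
&u\geq0,\quad \omega\geq-M,\quad |\nabla p|\leq M &&\text{in }\Omega^+\cap D_{1/M}(A),\\
&u\geq0,\quad \omega\geq-M &&\text{in }\Omega^+\cap D_{1/M}(B),
\end{aligned}
\end{equation}
where $D_r(z)$ is the disc of radius $r$ about $z$.

\begin{theorem}\label{main-thm}
There is a constant $C$, depending only on $\mathcal O$, $A$, $B$, $\mathcal N$ and $M$, such that every smooth symmetric solution of \eqref{nse} satisfying \eqref{H1}--\eqref{H2} obeys
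\begin{equation}\label{main-ineq}
\|U-U^0\|_{L^2(\mathcal N)}+\epsilon\|\omega\|_{L^\infty(\partial\Omega)}+\epsilon
\ \geq\ \exp\Bigl(-C-\frac{C}{\epsilon}\Bigl(\int_{\partial\Omega}\alpha\,{\rm d}s\Bigr)^2\Bigr).
\end{equation}
\end{theorem}

Up to an error $O(\epsilon)$, the quantity $\epsilon\omega|_{\partial\Omega}$ is the skin friction. It is of order $\sqrt\epsilon$ in a Prandtl layer.

\begin{corollary}\label{main-cor}
Consider a sequence of such solutions with $\epsilon\to0$ and with $M$ fixed.
\begin{enumerate}[label=\rm(\alph*)]
\item If $U^\epsilon\to U^0$ in $L^2(\mathcal N)$ and $\epsilon\|\omega^\epsilon\|_{L^\infty(\partial\Omega)}\to0$, then $\epsilon^{-1/2}\int_{\partial\Omega}\alpha^\epsilon\,{\rm d}s\to\infty$.
\item If both convergences hold at a rate $O(\epsilon^\gamma)$ with $\gamma>0$, then for some $c>0$ and all small $\epsilon$,
\[
\int_{\partial\Omega}\alpha^\epsilon\,{\rm d}s\geq c\sqrt{\epsilon\log(1/\epsilon)}.
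\]
\end{enumerate}
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item Conditions \eqref{H2} are those expected of a monotone boundary layer on the windward side and of a monotone wake. They concern two arbitrarily small fixed neighborhoods. Elsewhere, and in particular on the rear of the obstacle, no assumption is made on the thickness of the layer, the direction of the flow, or the number of eddies.

\item Only the total flux enters the right-hand side of \eqref{main-ineq}, so redistributing the suction along the wall does not help. Prandtl's criterion is local and misses the obstruction, which is created upstream.

\item The theorem is an \emph{a priori} estimate. It does not assert that solutions exist; on that problem, see \cite{KR-2023}. The Gaussian form of the bound is the one suggested by the tail of a Prandtl layer, but no matching construction is given here. We do not remove the symmetry or the conditions \eqref{H1}--\eqref{H2}.
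\end{enumerate}
\end{remark}

Let us describe the proof. Write $\psi$ for the stream function, $H=p+\frac12|U|^2$ for the head, and $K\sqrt\epsilon$ for the size of the suction flux. We suppose that the left-hand side of \eqref{main-ineq} is much smaller than $e^{-CK^2}$. Then $H$ is nearly equal to a constant $H_*$ in the outer flow.

(i) Suction removes only the fluid within mass flux $K\sqrt\epsilon$ of the wall, whereas diffusion reaches further. A barrier argument near $A$ shows that a stream five times as large has already lost an amount of head $s\geq e^{-CK^2}$. Such fluid cannot reach the stagnation pressure at $R$ unless it recovers this loss.

(ii) Head can be recovered only by diffusion across streamlines. Eddies may lengthen the streamlines and speed up this diffusion by an unknown factor, and this is the main difficulty. We use the observation of Amick \cite{Amick-1988} that $H-\psi\omega$ is monotone along level curves of $\omega$. For a suitable constant $k$, put $h=H+k\psi$ and $w=\omega+k$. Consider the part of $\{h>\lambda\}$ that is connected to the outer flow. Amick's observation implies that $w>0$ on this set as long as it does not touch the wall or the axis. The identity
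\[
\dv\Bigl(\frac{\nabla h}{w}\Bigr)=\omega
\]
then bounds the circulation along its boundary, whatever happens underneath. As a result, the diffusive flux of head across this boundary is $O(\sqrt{\epsilon t})$ when $\lambda\geq H_*-t$.

(iii) At the highest level $\lambda$ for which this set touches the wall or the axis, the stream in (i) is cut off, and its loss must be made up by the flux in (ii). A convex function of $h$ shows that the suction removes only part of the loss. Comparing the two fluxes, we find that no contact occurs above the level $H_*-t$, where $t=cs^2$.

(iv) Consequently, a vortex layer of strength $\sqrt t$ passes arbitrarily close to $R$ on the scale of the outer flow. This is incompatible with $U^0(R)=0$.

The differential inequality for the head goes back to Gilbarg and Weinberger \cite{GW-1978}. Integration over its level sets is central in the work of Korobkov, Pileckas and Russo \cite{KPR-2015}. The barrier in (i) is modeled on comparison arguments in von Mises variables \cite{OS-1999}, and step (iv) uses Moser's logarithmic estimate \cite{Moser-1961}.

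\medskip

Section \ref{prelim} contains the basic identities and the estimates in the outer flow. Step (i) is carried out in Section \ref{incoming}, and steps (ii)--(iii) in Section \ref{levels}. Section \ref{final} completes the proof.

\medskip

\textbf{Notation}: We set $\nabla^\perp=(\partial_y,-\partial_x)$ and $L=U\cdot\nabla-\epsilon\Delta$. The upper wall is $\Gamma_w=\partial\Omega\cap\{y>0\}$. On any boundary, $n$ is the outer unit normal. On $\partial\Omega^+$, $\tau$ is the unit tangent pointing downstream. The positive constants $C$, $c$ depend only on $\mathcal O,A,B,\mathcal N,M$ and may change between occurrences; constants with a subscript are fixed once chosen.

\section{Preliminary Estimates}\label{prelim}
Let $\eta$ denote the left-hand side of \eqref{main-ineq}, and put
\[
m=\int_{\Gamma_w}\alpha\,{\rm d}s,\qquad K=1+\frac{m}{\sqrt\epsilon},\qquad \rho=\eta^{1/8}.
\]
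Theorem \ref{main-thm} states that $\eta\geq e^{-CK^2}$. Throughout the proof we assume, for contradiction, that
\begin{equation}\label{small}
\eta\leq e^{-C_*K^2}.
\end{equation}
The large constant $C_*$ is chosen last, and no other constant depends on it. Thus $e^{CK^2}\rho$ is as small as we wish, a fact used repeatedly below. In particular,
\[
\epsilon\leq\rho^8,\qquad K^2\leq\log(1/\epsilon),\qquad m\leq K\sqrt\epsilon\leq\rho^3.
\]

Up to a positive factor, $\psi^0$ is the imaginary part of $\zeta+1/\zeta$, where $\zeta$ is the symmetric conformal map of $\Omega$ onto the exterior of the unit disc. Hence $\psi^0>0$ in $\Omega^+$, and $\nabla\psi^0$ vanishes in $\overline{\Omega^+}$ only at the two ends of $\Gamma_w$. Near $R$ we have, for small $r$,
\begin{equation}\label{saddle}
|U^0|\leq Cr\ \text{ in }\Omega^+\cap D_r(R),\qquad \sup_{\Omega^+\cap\partial D_r(R)}\psi^0\geq cr^2.
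\end{equation}

\subsection{Level curves of the vorticity}
Write $U=\nabla^\perp\psi$ in $\Omega^+$, with $\psi=0$ on the axis behind the obstacle. Then $\Delta\psi=\omega$. On $\Gamma_w$ we have $\partial_\tau\psi=\alpha$ and $\partial_n\psi=0$, so
\begin{equation}\label{psi-bdry}
-m\leq\psi\leq0\quad\text{on }\partial\Omega^+.
\end{equation}
In terms of $H=p+\frac12|U|^2$, the equations \eqref{nse} give
\begin{equation}\label{lamb}
\nabla H=\omega\nabla\psi+\epsilon\nabla^\perp\omega,\qquad L\omega=0.
\end{equation}
By symmetry, $\omega=0$ on the axis. Since $U\to(1,0)$, interior estimates show that $\omega\to0$ at infinity. The maximum principle therefore yields
\begin{equation}\label{omega-max}
\epsilon|\omega|\leq\eta\quad\text{in }\Omega.
\end{equation}

The first part of the next lemma is Amick's monotonicity property \cite{Amick-1988}.

\begin{lemma}\label{amick}
For almost every $\kappa\neq0$, each component of $\{\omega=\kappa\}\cap\overline{\Omega^+}$ is a smooth arc with both ends on $\Gamma_w$, along which $H-\kappa\psi$ is strictly monotone. Moreover,
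\begin{equation}\label{amick-bound}
\psi|\omega|\leq C\quad\text{in }\mathcal N.
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem, almost every $\kappa\neq0$ is a regular value of $\omega$ and of $\omega|_{\Gamma_w}$. The level set is then a compact one-dimensional manifold that avoids the axis and has its boundary on $\Gamma_w$. On it, \eqref{lamb} gives $\nabla(H-\kappa\psi)=\epsilon\nabla^\perp\omega$, which is a nonzero tangent vector. This proves the monotonicity and excludes closed components.

Let $z\in\mathcal N$ lie on such an arc. If $\kappa>0$, compare $z$ with the end where $H-\kappa\psi$ is smallest. By \eqref{psi-bdry},
\[
H(z)-\kappa\psi(z)\geq\inf_{\Gamma_w}H.
\]
If $\kappa<0$, the other end gives $H(z)+|\kappa|\psi(z)\leq\sup_{\Gamma_w}H$. In both cases \eqref{amick-bound} holds at $z$, by \eqref{H1}. Since $\omega$ is real-analytic in $\Omega$, such points are dense in $\mathcal N$ unless $\omega\equiv0$.
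\end{proof}

\subsection{The outer flow}
Let $x_A$, $x_B$ be the abscissas of $A$, $B$. For $j=1,2,3$, define the boxes
\[
N_j=\{|x-x_A|\leq jd,\ 0\leq y-b(x)\leq jd\},\qquad
W_j=\{|x-x_B|\leq jd,\ 0\leq y\leq jd\}.
\]
We fix $d>0$ so small that $N_3$ and $W_3$ are disjoint, lie inside the disc defining $\mathcal N$, and lie inside the respective discs in \eqref{H2}. We also require that
\[
u^0\geq c_0\quad\text{on }N_3\cup W_3
\]
for some $c_0\in(0,1]$.

Next we fix a simple, piecewise smooth arc $T\subset\mathcal N$. It runs from left to right along the top of $N_1$, continues outside $N_1\cup W_1$ to the upper left corner of $W_1$, and ends by running along the top of $W_1$. Let $\mathcal R_0$ be the compact region bounded by $T$, the left side of $N_1$, the right side of $W_1$, and $\partial\Omega^+$.

\begin{lemma}\label{outer}
There is a constant $H_*$, with $|H_*|\leq C$, such that
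\begin{align}
\epsilon^2|\nabla\omega|+|\psi-\psi^0|&\leq C\rho^4 &&\text{in }\mathcal R_0,\label{out1}\\
\bigl|p+\tfrac12|U^0|^2-H_*\bigr|&\leq C\rho^4 &&\text{in }N_1,\label{out2}\\
|H-H_*|&\leq C\rho^3 &&\text{in }\mathcal R_0\cap\{\psi^0\geq\rho\}.\label{out3}
\end{align}
In addition, $|\omega|+\epsilon|\nabla\omega|\leq C$ on $T$.
\end{lemma}

\begin{proof}
\textit{1}. For $z\in\mathcal R_0$, the pair $(U,p)(z+\epsilon\,\cdot)$ solves the equations with unit viscosity. It is bounded by $M$ on the fluid part of $D_2(0)$. The rescaled wall is uniformly smooth, and the rescaled boundary data are bounded in $C^4$. The local interior and boundary estimates for the Stokes system \cite[Sections IV.4--IV.5]{Galdi-2011} thus bound the rescaled velocity in $C^3$ on the fluid part of $D_1(0)$. The rescaled vorticity is $\epsilon\omega$. Interpolating between its $C^2$ bound and \eqref{omega-max} gives $\epsilon^2|\nabla\omega|\leq C\eta^{1/2}=C\rho^4$.

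\noindent\textit{2}. On a fixed Lipschitz domain in the plane, a function with Lipschitz constant at most $C$ and $L^2$ norm at most $C\eta$ is bounded by $C\eta^{1/2}$. By Poincar\'e's inequality, this applies to $\psi-\psi^0$ in $\mathcal N$, and \eqref{out1} follows.

Next,
\[
\nabla\bigl(p+\tfrac12|U^0|^2\bigr)=-\dv(U\otimes U-U^0\otimes U^0)+\epsilon\nabla^\perp\omega.
\]
Recall Ne\v cas' inequality $\inf_{a\in\mathbb R}\|q-a\|_{L^2}\leq C\|\nabla q\|_{H^{-1}}$, valid on bounded Lipschitz domains. It provides a constant $H_*$ such that
\begin{equation}\label{H-L2}
\|p+\tfrac12|U^0|^2-H_*\|_{L^2(\mathcal N)}+\|H-H_*\|_{L^2(\mathcal N)}\leq C\eta.
\end{equation}
Since $|\nabla p|\leq M$ in $N_1$, we obtain \eqref{out2}.

\noindent\textit{3}. Let $z\in\mathcal R_0$ with $\psi^0(z)\geq\rho$. Then $\psi\geq\rho/2$ on a disc $D_{c\rho}(z)\subset\mathcal N$, so $|\omega|\leq C/\rho$ there by \eqref{amick-bound}. The interior gradient estimate for $L\omega=0$ on discs of radius $\epsilon$ gives $\epsilon|\nabla\omega|\leq C/\rho$ on $D_{c\rho/2}(z)$. By \eqref{lamb}, $|\nabla H|\leq C/\rho$ on this disc. Averaging over $D_{\rho^4}(z)$ and using \eqref{H-L2}, we get \eqref{out3}. On $T$ we have $\psi^0\geq c$, and the same argument gives the last assertion.
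\end{proof}

\subsection{The shifted head}
By \eqref{H2} and Lemma \ref{outer}, we can choose $k\in[1,C]$ such that Lemma \ref{amick} applies with $\kappa=-k$ and
\begin{equation}\label{w-pos}
w:=\omega+k\geq1\quad\text{on }N_3\cup T\cup W_3.
\end{equation}
Put $h=H+k\psi$. From \eqref{lamb},
\begin{equation}\label{grad-h}
\nabla h=w\nabla\psi+\epsilon\nabla^\perp w.
\end{equation}
Taking scalar products with $U$ and $\nabla\psi$, and taking the divergence, we find
\begin{equation}\label{ids}
U\cdot\nabla h=\epsilon\nabla\psi\cdot\nabla w,\qquad
\nabla\psi\cdot\nabla h=w|U|^2-\epsilon U\cdot\nabla w,\qquad
Lh=-\epsilon w\omega.
\end{equation}
Where $w>0$, we have $\nabla h/w=\nabla\psi+\epsilon\nabla^\perp\log w$, and hence
\begin{equation}\label{key}
\dv\Bigl(\frac{\nabla h}{w}\Bigr)=w-k.
\end{equation}
Finally, \eqref{out1} and \eqref{out3} give
\begin{equation}\label{h-outer}
|h-H_*-k\psi^0|\leq C\rho^3\quad\text{in }\mathcal R_0\cap\{\psi^0\geq\rho\}.
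\end{equation}

\section{Head Loss in the Incoming Layer}\label{incoming}
In this section we select one vertical section in each of the boxes $N_1$ and $W_1$, and show that the fluid crossing the first section has lost head.

\subsection{Choice of sections}
\begin{lemma}\label{box}
We have
\[
\int_{N_2\cup W_2}w\leq C,\qquad \epsilon\int_{N_1}|\nabla w|\leq C\epsilon^{1/5},\qquad \epsilon\int_{W_1}|\nabla w|\leq C.
\]
\end{lemma}

\begin{proof}
\textit{1}. Multiply $\Delta\psi=w-k$ by a cutoff equal to $1$ on $N_2\cup W_2$ and supported in $N_3\cup W_3$, and integrate by parts. Since $|\nabla\psi|\leq M$ and $w>0$ on these boxes, the first bound follows.

\noindent\textit{2}. Let $\zeta$ be a cutoff equal to $1$ on $N_1$ and supported in $N_2$. By \eqref{grad-h},
\[
\epsilon\partial_nw=w\alpha-\partial_\tau h\quad\text{on }\Gamma_w.
\]
On the wall $h=p+\alpha^2/2+k\psi$, so $|\partial_\tau h|\leq C$ in $N_2$. Multiply $Lw=0$ by $\zeta^2\log w$, and set $\Theta=w\log w-w+1$. Integration by parts gives
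\[
\epsilon\int\zeta^2\frac{|\nabla w|^2}{w}
=\int\bigl(\Theta U-\epsilon\log w\,\nabla w\bigr)\cdot\nabla\zeta^2
+\int_{\Gamma_w}\zeta^2\bigl((w-1)\alpha-\log w\,\partial_\tau h\bigr)\,{\rm d}s.
\]
Here $1\leq w\leq C/\epsilon$. By Young's inequality and step 1,
\[
\epsilon\int\zeta^2\frac{|\nabla w|^2}{w}\leq C\log^2(1/\epsilon)+\frac{Cm}{\epsilon}\leq C\epsilon^{-3/5}.
\]
The Cauchy--Schwarz inequality and step 1 now give the second bound.

\noindent\textit{3}. Let $\zeta$ instead be a cutoff equal to $1$ on $W_1$ and supported in $W_2$. Multiply $L\omega=0$ by $\zeta^2\omega$. No boundary term appears, since $\omega=0$ on the axis. Thus
\[
\epsilon\int\zeta^2|\nabla\omega|^2\leq C\int_{W_2}\omega^2\leq\frac C\epsilon\int_{W_2}|\omega|\leq\frac C\epsilon,
\]
which implies the third bound.
\end{proof}

By Chebyshev's inequality, there are
\[
x_0\in[x_A-d,\,x_A-d/2],\qquad x_1\in[x_A,\,x_A+d/2]
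\]
such that the vertical sections $\Sigma_0$, $\Sigma_1$ of $N_1$ at $x_0$, $x_1$ satisfy
\[
\int_{\Sigma_j}w\,{\rm d}y\leq C,\qquad \epsilon\int_{\Sigma_j}|\nabla w|\,{\rm d}y\leq C\epsilon^{1/5}\qquad(j=0,1).
\]
In the same way, and using Lemma \ref{outer} on $T$, we choose a vertical section $\Sigma_2$ of $W_1$ such that
\begin{equation}\label{sides}
\int_{\Sigma_1\cup T\cup\Sigma_2}\bigl(w+\epsilon|\nabla w|+|\nabla h|\bigr)\,{\rm d}s\leq C.
\end{equation}

In $N_1$ we have $\partial_yh=wu-\epsilon\partial_xw\geq-\epsilon|\nabla w|$. Hence $h$ is nondecreasing along $\Sigma_0$ and $\Sigma_1$, up to an error $C\epsilon^{1/5}\leq C\rho$. Together with \eqref{h-outer}, this gives a constant $C_1$ such that
\begin{equation}\label{h-upper}
h\leq H_*+C_1\rho\quad\text{on }(\Sigma_0\cup\Sigma_1)\cap\{\psi^0\leq\rho\}\text{ and on }\mathcal R_0\cap\{\psi^0=\rho\}.
\end{equation}

\subsection{Gaussian lower bound}
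Since $u\geq0$, the function $\psi$ is nondecreasing along $\Sigma_1$. Let $I$ be the closed segment of $\Sigma_1$ on which $\psi\leq5K\sqrt\epsilon$. It starts at the wall, and by \eqref{psi-bdry},
\begin{equation}\label{I-flux}
\int_Iu\,{\rm d}y\geq5K\sqrt\epsilon.
\end{equation}

\begin{proposition}\label{tail}
There is a number $s$ with $e^{-CK^2}\leq s\leq1$ such that $h\leq H_*-2s$ on $I$.
\end{proposition}

\begin{proof}
\textit{1}. Define
\[
\mathcal P=N_1\cap\{x\geq x_0,\ \psi^0\leq\rho\},\qquad Q=H_*+C_1\rho-h.
\]
In $\mathcal P$ we have $\psi\geq-m$ and $|\psi|\leq2\rho$. By \eqref{h-upper}, $Q\geq0$ on the left side and on the top of $\mathcal P$. By \eqref{out2},
\[
\tfrac12|U|^2=h-k\psi-p\geq\tfrac12c_0^2-Q-C\rho\quad\text{in }\mathcal P.
\]
Consequently,
\begin{equation}\label{fast}
|U|^2\geq c_0^2/2\quad\text{at every point of $\mathcal P$ where }Q\leq c_0^2/8.
\end{equation}
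Since $\alpha$ is nonnegative and Lipschitz, $|U|^2=\alpha^2\leq Cm$ on the wall. So \eqref{fast} forces $Q>c_0^2/8$ on the bottom of $\mathcal P$.

\noindent\textit{2}. Put
\[
a=\frac{c_0^2}{8M},\qquad \beta=K\max\Bigl\{1,\frac{14}{ad}\Bigr\},\qquad q=\frac{c_0^2}{8}e^{-2a\beta^2d}.
\]
We use the barrier
\[
Z=q(E-1)+\frac{\psi^2}{\rho}-4\rho-\chi(x),\qquad
E=\exp\Bigl(a\beta^2(x-x_0)-\frac{\beta(\psi+m)}{\sqrt\epsilon}\Bigr).
\]
Here $\chi$ is smooth and nondecreasing, vanishes for $x\leq x_A+d/2$, and satisfies $\|\chi\|_{C^2}\leq C$. We take $\chi(x_A+d)$ so large that $Z\leq Q$ on the right side of $\mathcal P$.

In $\mathcal P$ we have $Z\leq qE\leq c_0^2/8$, so $Z\leq Q$ on the bottom. On the left side, $E\leq1$. On the top, $\psi\geq\rho/2$ is much larger than $\beta\sqrt\epsilon$, so again $E\leq1$. On these two sides $Z\leq0\leq Q$. Hence $Z\leq Q$ on all of $\partial\mathcal P$.

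\noindent\textit{3}. Suppose that $Q-Z$ has a negative minimum in $\mathcal P$. At that interior point, $L(Q-Z)\leq0$ and \eqref{fast} applies. Regard $Z$ as a function of $(x,\psi)$. By \eqref{ids},
\[
L(Q-Z)=\epsilon\bigl(\omega^2+(k+Z_\psi)\omega\bigr)+\epsilon Z_{\psi\psi}|U|^2-uZ_x+\epsilon Z_{xx}+2\epsilon Z_{x\psi}\partial_x\psi.
\]
Using $0\leq u\leq M$ and $qE\leq c_0^2/8$, we estimate
\begin{align*}
\epsilon\bigl(\omega^2+(k+Z_\psi)\omega\bigr)&\geq-\frac\epsilon4(k+Z_\psi)^2\geq-\frac{c_0^2}{16}\beta^2qE-C\epsilon,\\
\epsilon Z_{\psi\psi}|U|^2&\geq\frac{c_0^2}{2}\Bigl(\beta^2qE+\frac{2\epsilon}{\rho}\Bigr),\\
-uZ_x&\geq-Ma\beta^2qE=-\frac{c_0^2}{8}\beta^2qE,\\
\epsilon Z_{xx}+2\epsilon Z_{x\psi}\partial_x\psi&\geq-C\epsilon-C\sqrt\epsilon\,\beta^3qE.
\end{align*}
The sum is positive, because $\beta\sqrt\epsilon$ and $\rho$ are small. This contradiction proves that $Q\geq Z$ in $\mathcal P$.

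\noindent\textit{4}. By \eqref{out1}, $I\subset\mathcal P$. On $I$ we have $\chi=0$ and
\[
\log E\geq\tfrac12a\beta^2d-6K\beta\geq K\beta\geq1.
\]
Therefore $Q\geq q-4\rho$ on $I$. Since $q\geq e^{-CK^2}$ is much larger than $\rho$, the proposition holds with $s=q/4$.
\end{proof}

\section{Estimates on Superlevel Sets of the Head}\label{levels}
Let $\mathcal R$ be the closed part of $\mathcal R_0$ between $\Sigma_1$ and $\Sigma_2$. Its boundary consists of four arcs, in this cyclic order:
\[
I,\qquad \Gamma=\mathcal R\cap\partial\Omega^+,\qquad \Sigma_2,\qquad S=(T\cap\mathcal R)\cup\overline{\Sigma_1\setminus I}.
\]
The arc $\Gamma$ follows the wall down to $R$ and then follows the axis.

For $\lambda\in\mathbb R$, let $G_\lambda$ be the set of points that can be joined to $S$ by a path in $\mathcal R$ on which $h>\lambda$. This set is relatively open in $\mathcal R$, and $\overline{G_\lambda}\subset G_\mu$ for $\mu<\lambda$. Define the contact level
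\[
\lambda^*=\inf\{\lambda:\ G_\lambda\cap\Gamma=\emptyset\}.
\]
Every path from $S$ to $\Gamma$ meets the set on which \eqref{h-upper} holds. Therefore
\begin{equation}\label{lambda-upper}
\lambda^*\leq H_*+C_1\rho.
\end{equation}
The aim of this section is the following improvement.

\begin{proposition}\label{no-contact}
There is a number $t$ with $e^{-CK^2}\leq t\leq1$ such that $\lambda^*\leq H_*-t$.
\end{proposition}

Call $\lambda$ \emph{regular} if it is a regular value of $h$ and of its restrictions to the smooth pieces of $\partial\mathcal R$, and is not the value of $h$ at an endpoint of such a piece. Almost every $\lambda$ is regular. The sets below are cut out of $\mathcal R$ by regular levels, so they have piecewise smooth boundaries and their components are path-connected. For regular $\lambda$, let $\Lambda_\lambda\subset\{h=\lambda\}$ be the part of $\partial G_\lambda$ in the interior of $\mathcal R$. We shall bound the diffusive flux $\epsilon\int_{\Lambda_\lambda}|\nabla h|\,{\rm d}s$ from above and from below.

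\subsection{Sign of the vorticity}
\begin{lemma}\label{sign}
If $\lambda>\lambda^*$, then $\overline{G_\lambda}\cap\Gamma=\emptyset$ and $w>0$ on $\overline{G_\lambda}$.
\end{lemma}

\begin{proof}
Choose $\mu\in(\lambda^*,\lambda)$. Then $G_\mu$ contains $\overline{G_\lambda}$ and does not meet $\Gamma$. Suppose that $w\leq0$ somewhere in $G_\mu$. Since $w\geq1$ on $S$, there is a point $z\in G_\mu$ with $w(z)=0$.

Follow the arc $\{\omega=-k\}$ from $z$ in the direction of increasing $h$. By Lemma \ref{amick}, it ends on $\Gamma_w$. By \eqref{w-pos}, it does not meet $\Sigma_1\cup T\cup\Sigma_2$. Hence it stays in $\mathcal R$ and ends on $\Gamma$. As $h>\mu$ along it, $G_\mu$ meets $\Gamma$, a contradiction.
\end{proof}

\subsection{Upper bound for the flux}
\begin{lemma}\label{upper}
There is a constant $C_2\geq1$ with the following property. If $\lambda>\max\{\lambda^*,H_*-s\}$ is regular and $0<\sigma\leq\rho/4$, then
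\[
\epsilon\int_{\Lambda_\lambda}|\nabla h|\,{\rm d}s\leq\frac{C_2\epsilon}{\sigma}+2\sigma\,(H_*+C_1\rho-\lambda)_+.
\]
\end{lemma}

\begin{proof}
Write $G=G_\lambda$ and $\Lambda=\Lambda_\lambda$. By Lemma \ref{sign} and Proposition \ref{tail}, $\partial G\setminus\Lambda$ lies in $S\cup\Sigma_2$. On $\Lambda$, the outer normal is $-\nabla h/|\nabla h|$.

\noindent\textit{1}. Integrate \eqref{key} over $G$. The boundary terms on $S\cup\Sigma_2$ are bounded, by \eqref{w-pos} and \eqref{sides}. Thus
\begin{equation}\label{circ}
\int_Gw+\int_\Lambda\frac{|\nabla h|}{w}\,{\rm d}s\leq C.
\end{equation}
Next multiply \eqref{key} by $h-\lambda$, which lies in $[0,C]$ on $G$. In the same way we get $\int_G|\nabla h|^2/w\leq C$. By the Cauchy--Schwarz inequality and \eqref{circ},
\begin{equation}\label{BV}
\int_G|\nabla h|\leq C.
\end{equation}

\noindent\textit{2}. Where $\psi\geq\sigma$, we have $w\leq C/\sigma$ by \eqref{amick-bound}. So \eqref{circ} gives
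\begin{equation}\label{far-part}
\epsilon\int_{\Lambda\cap\{\psi\geq\sigma\}}|\nabla h|\,{\rm d}s\leq\frac{C\epsilon}{\sigma}.
\end{equation}

\noindent\textit{3}. Let $g=g(\psi)\in[0,1]$ be a cutoff with $g=1$ for $\psi\leq\sigma$, $g=0$ for $\psi\geq2\sigma$, and $|g'|\leq2/\sigma$. Put $F_0=(h-\lambda)U-\epsilon\nabla h$. By \eqref{ids},
\[
\dv(gF_0)=-\epsilon gw\omega-\epsilon g'\nabla\psi\cdot\nabla h\leq C\epsilon+\frac{C\epsilon}{\sigma}|\nabla h|.
\]
On $\Lambda$ we have $F_0\cdot n=\epsilon|\nabla h|$, and on $T$ we have $g=0$. On $\Sigma_2\cap\overline G$ we have $F_0\cdot n\geq-\epsilon|\nabla h|$, because $u\geq0$. The divergence theorem, \eqref{sides} and \eqref{BV} therefore yield
\[
\epsilon\int_\Lambda g|\nabla h|\,{\rm d}s\leq\frac{C\epsilon}{\sigma}+\int_{\Sigma_1\cap\overline G}g\,(h-\lambda)u\,{\rm d}y.
\]
In the last integral only the range $0\leq\psi\leq2\sigma$ contributes. There \eqref{h-upper} applies and $u\,{\rm d}y={\rm d}\psi$. The integral is thus at most $2\sigma(H_*+C_1\rho-\lambda)_+$. Adding \eqref{far-part} completes the proof.
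\end{proof}

\subsection{Lower bound for the flux}
\begin{lemma}\label{lower}
Suppose that $\lambda^*>H_*-s$. If $\lambda\in(\lambda^*,\lambda^*+\epsilon/2)$ is regular, then
\[
\epsilon\int_{\Lambda_\lambda}|\nabla h|\,{\rm d}s\geq\frac12s\sqrt\epsilon.
\]
\end{lemma}

\begin{proof}
The proof has three steps.

\noindent\textit{1. A flux field.} Let $C_3\geq1$ be a bound for $|h-\lambda|$ in $\mathcal R$. Choose a smooth convex function $\phi$ with
\[
\phi(\xi)=\xi-\lambda\ \text{ for }\xi\geq\lambda-s,\qquad
\phi'(\xi)=\frac{s}{C_3}\ \text{ for }\xi\leq\lambda-2s,\qquad
\phi''\leq\frac Cs,\qquad|\phi'''|\leq\frac C{s^2}.
\]
Then $s/C_3\leq\phi'\leq1$. By this choice and Proposition \ref{tail},
\begin{equation}\label{phi}
\phi(h)\geq-3s\ \text{ in }\mathcal R,\qquad \phi(h)\leq-s\ \text{ on }I.
\end{equation}
Define
\[
F=\phi(h)U-\epsilon\phi'(h)w\nabla\psi-\frac{\epsilon^2}{2}\phi''(h)w^2U-\epsilon^2\nabla^\perp w.
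\]
By \eqref{grad-h}, we have $F=(h-\lambda)U-\epsilon\nabla h$ wherever $h\geq\lambda-s$. The first two identities in \eqref{ids} give
\[
\dv F=-\epsilon\phi'w\omega-\epsilon\phi''w^2|U|^2-\frac{\epsilon^3}{2}\phi'''w^2\,\nabla\psi\cdot\nabla w.
\]
The first term is at most $-\frac12\epsilon\phi'w^2+\frac12\epsilon k^2$, and the second is nonpositive. By \eqref{out1}, the third is at most $C\epsilon\rho^4s^{-2}w^2\leq\frac12\epsilon\phi'w^2$. Hence
\begin{equation}\label{divF}
\dv F\leq C\epsilon\quad\text{in }\mathcal R.
\end{equation}
Moreover, $\epsilon|w|\leq C\eta$ by \eqref{omega-max}, so $\epsilon|w|\phi''\leq1$. From \eqref{sides} we obtain
\begin{equation}\label{F-sides}
\int_{\Sigma_1\cup\Sigma_2}|F-\phi(h)U|\,{\rm d}y\leq C\epsilon.
\end{equation}

\noindent\textit{2. The domain of integration.} Choose a regular $\lambda'\in(\lambda-\epsilon,\lambda^*)$. Let $X$ be the union of those components of $\mathcal R\cap\{h\leq\lambda'\}$ that meet $\Sigma_2$.

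Since $\lambda'<\lambda^*$, some path in $\mathcal R$ from $S$ to $\Gamma$ has $h>\lambda'$. Every path in $\mathcal R$ from $I$ to $\Sigma_2$ meets this path. Therefore $X\cap I=\emptyset$. Let $\mathcal D_0$ be the component of $\mathcal R\setminus X$ that contains $I$.

The set $\mathcal D_0\cap\Gamma$ is a single arc starting at the foot of $I$. Indeed, let $z\in\mathcal D_0\cap\Gamma$, and join the foot of $I$ to $z$ by a path in $\mathcal D_0$. This path separates the intervening part of $\Gamma$ from $\Sigma_2$, so that part contains no point of $X$.

Now set $\mathcal D=\mathcal D_0\setminus\overline{G_\lambda}$. The set $\overline{G_\lambda}$ is disjoint from $I$, $\Gamma$ and $X$. By \eqref{h-outer} and \eqref{lambda-upper}, $h>\lambda$ on $T$, so $T\cap\mathcal R\subset G_\lambda$. Thus no part of $\partial\mathcal D$ lies on $T$.

\noindent\textit{3. The flux through $\partial\mathcal D$.} We bound $\int F\cdot n\,{\rm d}s$ from below on each part of the boundary.
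\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{On $\Sigma_1$.} Here $U\cdot n=-u\leq0$. On $I$ we use \eqref{I-flux} and \eqref{phi}. The remaining points belong to $S\setminus G_\lambda$, where $h\leq\lambda$ and so $\phi(h)\leq0$. By \eqref{F-sides}, the flux is at least $5sK\sqrt\epsilon-C\epsilon$.

\item \emph{On $\Gamma$.} We have
\[
F\cdot n=\bigl(\phi-\tfrac12\epsilon^2\phi''w^2\bigr)U\cdot n-\epsilon\phi'w\,\partial_n\psi-\epsilon^2\partial_\tau w.
\]
The bracket is at least $-3s-C\eta^2/s\geq-4s$. Also $U\cdot n=\alpha\geq0$ on the wall, and $U\cdot n=0$ on the axis. The second term vanishes on the wall and is $O(\epsilon)$ on the axis, where $w=k$. The third term is integrated over a single arc, so it contributes at most $2\epsilon^2\sup|w|\leq C\epsilon$ in absolute value. The flux is at least $-4sm-C\epsilon$.

\item \emph{On $\Sigma_2$.} Here $h\geq\lambda'$, so $\phi(h)\geq-\epsilon$, while $0\leq U\cdot n\leq M$. By \eqref{F-sides}, the flux is at least $-C\epsilon$.

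\item \emph{On the level curves bordering $X$.} Here $h=\lambda'$ and $n=-\nabla h/|\nabla h|$, so
\[
F\cdot n=(\lambda'-\lambda)U\cdot n+\epsilon|\nabla h|.
\]
These curves form the part of $\partial\mathcal D_0$ inside $\mathcal R$. Since $\dv U=0$, the integral of $U\cdot n$ over them is bounded in absolute value by $\int_{\partial\mathcal R}|U|\,{\rm d}s\leq C$. The flux is at least $-C\epsilon$.

\item \emph{On $\Lambda_\lambda$.} Here $F\cdot n=-\epsilon|\nabla h|$.
\end{enumerate}
By \eqref{divF}, the total flux is at most $C\epsilon$. Since $m\leq K\sqrt\epsilon$, we conclude that
\[
\epsilon\int_{\Lambda_\lambda}|\nabla h|\,{\rm d}s\geq5sK\sqrt\epsilon-4sm-C\epsilon\geq s\sqrt\epsilon-C\epsilon\geq\frac12s\sqrt\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{no-contact}]
Take
\[
t=\frac{s^2}{256\,C_2},\qquad \sigma=\frac{8C_2\sqrt\epsilon}{s}.
\]
Then $e^{-CK^2}\leq t\leq s$. By \eqref{small}, $\sigma\leq\rho/4$ and $C_1\rho\leq t$. Suppose that $\lambda^*>H_*-t$, and choose a regular $\lambda\in(\lambda^*,\lambda^*+\epsilon/2)$. Lemmas \ref{upper} and \ref{lower} give
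\[
\frac12s\sqrt\epsilon\leq\frac{C_2\epsilon}{\sigma}+4\sigma t=\frac14s\sqrt\epsilon,
\]
which is impossible.
\end{proof}

\section{Proof of Main Theorem}\label{final}
It remains to show that Proposition \ref{no-contact} is incompatible with the stagnation point of $U^0$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Assume \eqref{small}, and let $t$ be given by Proposition \ref{no-contact}.

\noindent\textit{1}. Put $\lambda=H_*-t/2>\lambda^*$, and define
\[
f=\min\Bigl\{1,\frac{2(h-\lambda)}{t}\Bigr\}\ \text{ in }G_\lambda,\qquad f=0\ \text{ in }\mathcal R\setminus G_\lambda.
\]
This function is Lipschitz, and $\nabla f\cdot\nabla h=\frac t2|\nabla f|^2$ almost everywhere. By Lemma \ref{sign}, $f$ vanishes near $\Gamma$, and $w>0$ on its support.

We claim that $f=1$ on $\mathcal R\cap\{\psi^0\geq\rho\}$. By \eqref{h-outer}, $h\geq H_*$ on this set. From any of its points, follow the gradient of $\psi^0$ until $\Sigma_1\cup T\cup\Sigma_2$ is reached, and then go up the section to $T$ if necessary. The function $\psi^0$ increases along this path. So the point belongs to $G_\lambda$, and the claim follows.

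\noindent\textit{2}. Let $r=c_1\sqrt t$, where $c_1$ is a small constant fixed below, such that $\Omega^+\cap D_r(R)\subset\mathcal R$. Let $\zeta$ be a cutoff supported in $D_r(R)$, equal to $1$ on $D_{r/2}(R)$, with $0\leq\zeta\leq1$ and $\|\nabla\zeta\|_{L^2}\leq C$. All norms and integrals below are taken over $\Omega^+$. Put
\[
Y=\int\zeta^2\frac{|\nabla f|^2}{w}.
\]
Multiplying \eqref{key} by $\zeta^2f$, we obtain
\begin{equation}\label{calib}
\int\zeta^2fw+\frac t2Y=k\int\zeta^2f-2\int\zeta f\,\nabla\zeta\cdot\frac{\nabla h}{w}
\leq Cr^2+C\Bigl\|\zeta f\frac{\nabla h}{w}\Bigr\|_{L^2}.
\end{equation}

Where $w>0$, we have $L\log w=\epsilon|\nabla\log w|^2$. Multiplying this equation by $(\zeta f)^2$ gives
\[
\epsilon\|\zeta f\nabla\log w\|_{L^2}\leq\|\zeta U\|_{L^2}+2\epsilon\|\nabla(\zeta f)\|_{L^2}.
\]
By \eqref{saddle}, $\|\zeta U\|_{L^2}\leq Cr^2+\eta$. Since $w\leq C/\epsilon$, we also have $\epsilon\|\zeta\nabla f\|_{L^2}\leq C\sqrt{\epsilon Y}$. Finally, $|\nabla h|/w\leq|U|+\epsilon|\nabla\log w|$ by \eqref{grad-h}. Inserting these bounds into \eqref{calib} and applying Young's inequality, we find
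\begin{equation}\label{calib2}
\int\zeta^2fw+\frac t4Y\leq Cr^2+\frac{C\eta}{t}.
\end{equation}

\noindent\textit{3}. By the inequality between the arithmetic and geometric means, the left-hand side of \eqref{calib2} is at least
\[
\sqrt t\int\zeta^2\sqrt f\,|\nabla f|=\frac23\sqrt t\int\zeta^2|\nabla f^{3/2}|.
\]
For $r/4<r'<r/2$, the arc $\Omega^+\cap\partial D_{r'}(R)$ ends on $\Gamma$, where $f=0$. By \eqref{saddle} and \eqref{small}, it also contains a point with $\psi^0\geq cr^2\geq\rho$, where $f=1$. Hence the integral of $|\nabla f^{3/2}|$ along each such arc is at least $1$. It follows that
\[
\frac16\sqrt t\,r\leq Cr^2+\frac{C\eta}{t},
\]
where $C$ does not depend on $c_1$. Fixing $c_1$ small, we obtain
\[
\eta\geq ct^2\geq e^{-CK^2}.
\]
This contradicts \eqref{small} when $C_*$ is large. Thus $\eta>e^{-C_*K^2}$. Since $K^2\leq2+2m^2/\epsilon$, this proves \eqref{main-ineq}.
\end{proof}

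\begin{proof}[Proof of Corollary \ref{main-cor}]
Taking logarithms in \eqref{main-ineq} gives
\[
\Bigl(\int_{\partial\Omega}\alpha\,{\rm d}s\Bigr)^2\geq\epsilon\Bigl(\frac1C\log\frac1\eta-1\Bigr).
\]
In case (a) we have $\eta\to0$, and in case (b) we have $\eta=O(\epsilon^{\min\{\gamma,1\}})$. Both assertions follow.
\end{proof}

\end{document}
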